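\documentclass{amsart}

\usepackage{amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Zorn}{Zorn}
\allowdisplaybreaks

\begin{document}

\title[Simple and strongly prime $AG_2$-graded Lie algebras]{Simple and strongly prime Lie algebras graded by the root system $AG_2$}
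\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple Lie algebras graded by the generalized root system $AG_2$, with a grading subalgebra of type $A_2$, in arbitrary dimension and over every field of characteristic different from $2$ and $3$. De Medts and Smet had treated the finite-dimensional central simple case in characteristic different from $2$, $3$ and $5$.

More generally, we classify the strongly prime Lie algebras with such a grading. For an arbitrary one, we determine the Kostrikin radical and show that the quotient is a subdirect product of algebras on our list. Finally, an example shows that the classification fails, over every such field, if ``strongly prime'' is weakened to ``prime''.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the recent work of De Medts and Smet \cite{DMS} on Lie algebras graded by the generalized root system
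\[ AG_2=\{\pm\eps_i\}\cup\{\eps_i-\eps_j\mid i\neq j\}\cup\{\pm2\eps_i\}. \]
Here $\eps_1,\eps_2,\eps_3$ are the weights of the natural $\ssl_3$-module, and the three sets consist of the \emph{short}, \emph{long} and \emph{very long} roots. Their main theorem gives, for each $(AG_2,A_2)$-graded Lie algebra $L$, an isomorphism
\[ L/Z(L)\cong K(\A), \]
where $K(\A)$ is the Tits--Kantor--Koecher Lie algebra of a structurable algebra $\A$ containing an idempotent $t$ with $t+\ov t=1$. This leaves the question of which pairs $(\A,t)$ exist. It is answered in \cite[Theorem~10.10]{DMS} under three assumptions: $\A$ is central simple, it is finite-dimensional, and the characteristic is not $5$. Our aim is to do without all three.

For gradings by ordinary root systems \cite{BM,BZ}, the corresponding question is answered by the structure theory of the coordinate algebras. For structurable algebras, the theory of Allison and Smirnov \cite{Al78,Sm} requires finite dimension and excludes characteristic $5$. Stavrova \cite{St} used the classification of simple modular Lie algebras to show that $K(\A)$ is still of Chevalley type in characteristic $5$, when $\A$ is finite-dimensional and central simple. In arbitrary dimension, Zelmanov \cite{Ze84} described the simple Lie algebras with a non-trivial grading $L_{-n}\oplus\dots\oplus L_n$ in characteristic $0$ or at least $4n+1$. A structure theorem for central simple Kantor pairs in characteristic not $2$, $3$ or $5$ is announced in \cite{AFS}.

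Outside characteristic $5$, the simple Lie algebras that we find are therefore within the scope of earlier work, although that work does not identify the pair $(\A,t)$. We know of no earlier classification that covers the prime case, or the infinite-dimensional simple case in characteristic $5$. Related coordinatization results are due to Benkart and Elduque \cite{BE}, when there are no very long roots, and to Yaseen \cite{Ya}.

We show in Theorem~\ref{th:simple} that $L$ is simple if and only if $L\cong K(\A)$, where $\A$ is one of the following, with $F$ a field extension of the base field:
\begin{enumerate}
\item the algebra $E\oplus M$ of a non-degenerate hermitian module $M$ (possibly zero) over an arbitrary simple associative algebra-with-involution $E$, with $t\in E$;
\item a matrix algebra $M(J,\eta)$, where $J$ is a non-degenerate cubic norm structure over $F$ of any dimension;
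\item $\Zorn(F)\otimes C$ for a composition algebra $C$, or $M_2(F)\otimes C$ or $(F\oplus F)\otimes C$ for an octonion algebra $C$.
\end{enumerate}
In particular, the classification results of \cite{DMS}, including the one on Tits hexagons, hold unconditionally in characteristic $5$.

Simplicity is not needed either. Theorem~\ref{th:prime} says that $L$ is strongly prime (that is, prime and non-degenerate) if and only if $L\cong K(\A)$ for a suitable order $\A$ in an algebra of one of these three kinds, where $E$ is now allowed to be prime. For arbitrary $\A$, we write down an ideal $\Rad(\A)$ in terms of the prime radical of the alternative algebra $t\A t$. It corresponds to the Kostrikin radical of $L$, and the quotient of $L$ by this radical is a subdirect product of the algebras in Theorem~\ref{th:prime}; see Corollary~\ref{co:general}.

One would like to drop non-degeneracy as well, since this can be done for alternative algebras, which coordinatize the $A_2$-graded case. Theorem~\ref{th:example} shows that it cannot be done here: there are prime $(AG_2,A_2)$-graded Lie algebras that are not on the list. We do not classify these degenerate algebras.

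Our proofs use none of the classifications of Lie, Jordan or structurable algebras mentioned above. We work directly with the Peirce decomposition, as Albert did for alternative algebras \cite{Alb}, and we rely on Slater's description of prime alternative algebras. The shape of Theorem~\ref{th:prime} and the use of m-sequences follow Zelmanov's theory of prime Jordan algebras \cite{Ze83}.

The paper is organized as follows. Sections~\ref{se:prelim} and~\ref{se:identities} collect the required background and identities. Section~\ref{se:radical} constructs the radical, and Section~\ref{se:nondeg} relates it to the Lie algebra. Sections~\ref{se:central} and~\ref{se:hermitian} recognize the three kinds of algebras, and Section~\ref{se:classification} assembles the classification. Section~\ref{se:example} contains the degenerate example.

\bigskip

All algebras are defined over a field $k$ of characteristic different from $2$ and $3$, and they may be infinite-dimensional. Ideals and subalgebras of an algebra with involution are understood to be invariant under the involution. The product of two subspaces is the span of the products of their elements.

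\section{Graded Lie algebras and structurable algebras}\label{se:prelim}

\begin{definition}[{\cite[Definition~2.2]{DMS}}]
A Lie algebra $L$ containing $\ssl_3(k)$ is \emph{$(AG_2,A_2)$-graded} if it has a grading $L=L_o\oplus\bigoplus_{\alpha\in AG_2}L_\alpha$ by the weight lattice (with origin $o$), such that the diagonal matrices act on each component through its weight, and the \emph{root spaces} $L_\alpha$, $\alpha\in AG_2$, generate $L$.
\end{definition}

An algebra is \emph{prime} if the product of two non-zero ideals is never zero. An element $c$ of a Lie algebra is an \emph{absolute zero divisor} if $(\ad c)^2=0$. A Lie algebra is \emph{non-degenerate} if $0$ is its only absolute zero divisor, and \emph{strongly prime} if it is prime and non-degenerate. Its \emph{Kostrikin radical} is the smallest ideal with non-degenerate quotient.

Let $\A$ be a unital algebra with involution, let $\Sk$ be its space of skew elements, and put $V_{x,y}z:=(x\ov y)z+(z\ov y)x-(z\ov x)y$. Then $\A$ is \emph{structurable} if $[V_{x,y},V_{z,w}]=V_{V_{x,y}z,w}-V_{z,V_{y,x}w}$ for all $x,y,z,w$. Write $[x,y,z]:=(xy)z-x(yz)$. By \cite[Proposition~1 and Theorem~13]{Al78} (see \cite{AF} for arbitrary dimension), a structurable algebra satisfies
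\begin{align}
[r,x,y]&=-[x,r,y]=[x,y,r] &&\text{for $r\in\Sk$ and all $x,y$,}\label{eq:SA}\\
[x,y,z]-[y,x,z]&=[z,x,y]-[z,y,x] &&\text{for hermitian $x,y,z$,}\label{eq:A2}\\
\tfrac23[[x^2,x],y]&=[y,x^2,x]-[y,x,x^2] &&\text{for hermitian $x,y$.}\label{eq:A3}
\end{align}
The Lie algebra $K(\A)$ has a $5$-grading
\[ K(\A)=\Sk_{--}\oplus\A_-\oplus V_{\A,\A}\oplus\A_+\oplus\Sk_{++}, \]
whose grading element is the identity operator $V_{1,1}$; see \cite{Al79} or \cite[Definition~4.1]{DMS}. For $x,y,z\in\A$, $r,u\in\Sk$ and $D\in V_{\A,\A}$, we have
\begin{gather*}
[x_+,y_-]=V_{x,y},\qquad [D,x_+]=(Dx)_+,\qquad [[x_-,y_+],z_-]=(V_{x,y}z)_-,\\
[x_\pm,y_\pm]=(x\ov y-y\ov x)_{\pm\pm},\qquad [r_{\pm\pm},y_\mp]=(ry)_\pm,\\
[D,r_{++}]=\bigl(Dr+r\,\ov{D1}\bigr)_{++},\qquad [r_{++},u_{--}]\colon x\mapsto r(ux).
\end{gather*}
An idempotent $t\in\A$ is \emph{conjugate-supplementary} if $t+\ov t=1$.

\begin{theorem}[{\cite[Theorems~5.5 and~7.7]{DMS}}]\label{th:DMS}
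A conjugate-supplementary idempotent $t$ in a structurable algebra $\A$ determines an $(AG_2,A_2)$-grading of $K(\A)$. For every $(AG_2,A_2)$-graded Lie algebra $L$, there is such a pair $(\A,t)$ and a graded isomorphism $L/Z(L)\cong K(\A)$.
\end{theorem}

Until the end of Section~\ref{se:hermitian}, $(\A,t)$ denotes such a pair. By \cite[\S6]{DMS}, there is a Peirce decomposition
\[ \A=B\oplus J\oplus J'\oplus\ov B,\qquad B=t\A t,\quad J=t\A\ov t,\quad J'=\ov t\A t, \]
in which $B$ is an alternative algebra with unit $t$. Replacing $t$ by $\ov t$ interchanges $B$ with $\ov B$ and $J$ with $J'$; we call the resulting version of a statement its \emph{mirror image}. The only products of Peirce spaces that can be non-zero are
\[ BB\subseteq B,\quad BJ\subseteq J,\quad J\ov B\subseteq J,\quad JJ'\subseteq B,\quad JJ\subseteq J' \]
and their mirror images. Every ideal is the sum of its Peirce components. The involution preserves $J$ and $J'$, and we write $J=H\oplus S$ and $J'=H'\oplus S'$ for the decompositions into hermitian and skew parts. Thus $\Sk=S\oplus S'\oplus\{b-\ov b\mid b\in B\}$. Arguments ``by symmetry'' use mirror images and the involution.

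By \cite[\S7]{DMS}, the spaces $B_+$ and $\{b-\ov b\}_{++}$ are long root spaces of $K(\A)$, the spaces $J_+$ and $J'_+$ are short root spaces, and $S_{++}$ and $S'_{++}$ are very long root spaces. The Weyl group of $\ssl_3$ is realized by automorphisms of $K(\A)$, as in the proof of \cite[Lemma~5.4]{DMS}. Hence every root space is mapped by an automorphism onto one of $B_+$, $J_+$, $J'_+$, $S_{++}$, $S'_{++}$.

\begin{lemma}\label{le:ideals}
Let $I$ be an ideal of $K(\A)$. Then $\I:=\{x\mid x_+\in I\}$ is an ideal of $\A$. We have $I=0$ if and only if $\I=0$, and $I=K(\A)$ if and only if $\I=\A$. Every ideal $\I$ of $\A$ arises in this way from the kernel of the natural surjection $K(\A)\to K(\A/\I)$.
\end{lemma}
\begin{proof}
The ideal $I$ is $5$-graded because $V_{1,1}\in K(\A)$. Put $\I^-:=\{x\mid x_-\in I\}$. Since $\ov x=2x-V_{x,1}1$, both $\I$ and $\I^-$ are invariant under the involution. The bijection $x\mapsto V_{1,x}1=2\ov x-x$ maps each of them into the other, so $\I=\I^-$. Hence $V_{x,y}z\in\I$ as soon as one of $x,y,z$ lies in $\I$, and the formula
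\[ 2xy=V_{x,1}y+V_{1,x}y+V_{x,y}1-V_{1,y}x \]
shows that $\I$ is an ideal. If $\I=0$, then $I=0$, because $V_{\A,\A}$ acts faithfully on $\A_+$ and $[r_{\pm\pm},1_\mp]=r_\pm$. The other claims are clear from the brackets.
\end{proof}

In particular, $K(\A)$ has trivial center, and it is simple if and only if $\A$ is simple.

We will also need some facts about $B$. By Slater's theorem \cite[Chapter~9]{ZSSS}, a prime alternative algebra of characteristic not $3$ is either associative or a \emph{Cayley--Dickson ring}. The latter means that it becomes an octonion algebra when its non-zero central elements are inverted. We call an ideal of $B$ \emph{semiprime} if it is an intersection of prime ideals, and we write $\fn$ for the intersection of all prime ideals. An \emph{m-sequence} is a sequence $b_0,b_1,\dots$ in $B$ with $b_{i+1}\in b_iBb_i$ for all $i$.

\begin{lemma}\label{le:alt}
Let $b\in B$, and let $\fq$ be a semiprime ideal of $B$.
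\begin{enumerate}
\item If $(ba)^3\in\fq$ for all $a\in B$, then $b\in\fq$. This applies in particular if $bBb\subseteq\fq$.
\item We have $b\in\fn$ if and only if every m-sequence starting with $b$ reaches $0$. In particular, $\fn=0$ if and only if there is no $b\neq0$ with $bBb=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $B$ is prime and $\fq=0$. If $B$ is associative, this is Levitzki's lemma: a semiprime ring has no non-zero right ideal that is nil of bounded index \cite[Lemma~1.1]{He}. Otherwise, all elements $ba$ have trace zero in an octonion algebra spanned by $B$, so $b=0$.

(ii) If $b$ lies outside a prime ideal $\fp$, then (i) yields an m-sequence outside $\fp$ starting with $b$. Conversely, given an m-sequence without zero terms, choose an ideal that is maximal among those containing no term. Any two larger ideals contain almost all terms, and hence so does their product. The chosen ideal is therefore prime.
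\end{proof}

\section{Identities in the Peirce decomposition}\label{se:identities}

Most of the following identities occur in the appendix of \cite{DMS}, where a proof is sketched. We derive the ones that we need.

\begin{lemma}\label{le:identities}
Let $a,b\in B$, $v,w\in J$, $v'\in J'$, $s\in S$, $s'\in S'$ and $x,y,z\in H$. Then
\begin{gather}
sw=-ws,\tag{S}\\
[a,b,v]=-[b,a,v]=[a,v,\ov b]=[v,\ov a,\ov b],\tag{M}\\
[a,v,v']=[v,\ov a,v']=[v,v',a],\tag{T}\\
(av)w+\ov a(vw)=v(aw)+(v\ov a)w=(vw)a+v(w\ov a),\tag{X}\\
(as)w=s(aw),\qquad (s\ov a)w=\ov a(sw),\qquad w(as)=(ws)a,\tag{Y}\\
s(vw)=-v(sw)=v(ws),\qquad (sv)w=(vw)s,\tag{N}\\
(sv)v'=[v,v',s],\qquad v'(sv)=[s,v',v],\qquad s'(vw)=[v,s',w],\tag{J}\\
x(yz)-y(xz)=z(xy-yx),\tag{H}\\
3x^2x^2=5nx-x\ov n,\quad\text{where } n:=xx^2.\tag{A}
\end{gather}
Moreover:
\begin{itemize}
\item[\rm(P)] The associator of $s$, an element of $B+\ov B$ and an element of $B+\ov B+J'$, taken in any order, is zero.
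\end{itemize}
\end{lemma}
\begin{proof}
For the first seven lines, apply \eqref{eq:SA} to the following triples $(r;x,y)$, discard the products that vanish by the Peirce rules, and compare Peirce components.
\[
\begin{array}{ll@{\qquad}ll}
\text{(S)}&(s;w,t)&\text{(Y)}&(s;a,w),\ (s;\ov a,w),\ (s;w,a)\\
\text{(M)}&(a-\ov a;b,v),\ (a-\ov a;v,\ov b)&\text{(N)}&(s;v,w)\\
\text{(T)}&(a-\ov a;v,v')&\text{(J)}&(s;v,v'),\ (s;v',v),\ (s';v,w)\\
\text{(X)}&(a-\ov a;v,w)&&
\end{array}
\]
For instance, $[s,v,w]$, $-[v,s,w]$ and $[v,w,s]$ have $B$-components $-s(vw)$, $v(sw)$ and $-v(ws)$, which gives the first half of (N).

Identity (H) is the $B$-component of \eqref{eq:A2}. For (A), take $y=x$ in \eqref{eq:A3}; since $x^2x=\ov n$, this reads $-\frac23(nx+x\ov n)=nx-x\ov n-x^2x^2$.

For (P), apply \eqref{eq:SA} with $r=s$ to the two other arguments, taken in Peirce spaces. One of the three associators vanishes by the Peirce rules, except for the pairs $(v',a)$ and $(\ov a,v')$. For these pairs, the first associator lies in $B$ and the third in $\ov B$.
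\end{proof}

We use the same labels for the mirror images of these identities. By (S), (N) and (J), we have
\begin{equation}\label{eq:ss}
s^2=0,\qquad s(sv)=0=(sv)s,\qquad [s,v',s]=0.
\end{equation}
Put $\delta(a,v):=av-v\ov a$ and $\delta'(a,v'):=v'a-\ov av'$. These elements are skew when $v$ and $v'$ are hermitian. The alternating sum of the three expressions in (T) is
\begin{equation}\label{eq:delta}
[a,v,v']=\delta(a,v)v'-v\,\delta'(a,v')+[vv',a].
\end{equation}
Next, put $J_0:=BS$ and $J_0':=S'B$. Since $as+s\ov a\in S$, it follows from (P) that
\begin{equation}\label{eq:J0}
J_0=S\ov B=\ov{J_0},\qquad BJ_0+J_0\ov B\subseteq J_0,\qquad \delta(B,J)\subseteq J_0.
\end{equation}

\begin{lemma}\label{le:square}
Let $s\in S$.
\begin{enumerate}
\item The space $sJ'$ is a right ideal of $B$, and $sS'$ lies in the nucleus of $B$.
\item For each $x'\in H'$, we have $(sx')^2\in sS'$.
\item If $\fq$ is a semiprime ideal of $B$ with $sS'\subseteq\fq$, then $sJ'\subseteq\fq$.
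\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (P), $(sv')a=s(v'a)$ and $((ss')a)b=s((s'a)b)=s(s'(ab))=(ss')(ab)$.

(ii) The element $r':=(x's)x'+x'(sx')$ is skew, and $s(x'x')=[x',s,x']$ by (J). Hence $2x'(sx')=r'-s(x'x')$. By (P) and \eqref{eq:ss}, we get $2(sx')^2=2s(x'(sx'))=sr'$.

(iii) By (ii), every element of the right ideal $sJ'$ has its square in $\fq$. Now apply Lemma~\ref{le:alt}(i).
\end{proof}

\section{From ideals of \texorpdfstring{$B$}{B} to ideals of \texorpdfstring{$\A$}{A}}\label{se:radical}

We now show that a single condition decides whether a semiprime ideal of $B$ comes from an ideal of $\A$.

\begin{definition}
An ideal $\fq$ of $B$ is \emph{stable} if $(s\ov a)s'\in\fq$ for all $a\in\fq$, $s\in S$ and $s'\in S'$.
\end{definition}

This condition is its own mirror image, because $\ov{(s\ov a)s'}=(s'a)s$ by (P).

\begin{lemma}\label{le:n stable}
The ideal $\fn$ is stable.
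\end{lemma}
\begin{proof}
Fix $s$ and $s'$, and put $\theta(a):=(s\ov a)s'=s(\ov as')$. Let $a,b\in B$ and $c:=\theta(a)b$. By (P), $c=sw'$ with $w':=\ov a(s'b)$, and $w's=\ov a((s'b)s)=\ov a\,\ov{\theta(b)}$. By \eqref{eq:ss}, therefore, $cs=s\bigl(\ov a\,\ov{\theta(b)}\bigr)$. Using (P) again, we get
\[ \theta(a)\,b\,\theta(a)=((cs)\ov a)s'=\theta\bigl(a\,\theta(b)\,a\bigr). \]
Hence every m-sequence starting with $\theta(a)$ is the image under $\theta$ of an m-sequence starting with $a$. The result follows from Lemma~\ref{le:alt}(ii).
\end{proof}

\begin{lemma}\label{le:stable}
Let $\fq$ be a stable semiprime ideal of $B$, and let $v\in J$ and $v'\in J'$.
\begin{enumerate}
\item For $a\in\fq$, the products $(av)v'$, $(v\ov a)v'$, $v(\ov av')$ and $v(v'a)$ lie in $\fq$.
\item If $Sv'\subseteq\fq$, then $J(v'-\ov{v'})\subseteq\fq$. If $vS'\subseteq\fq$, then $(v-\ov v)J'\subseteq\fq$.
\end{enumerate}
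\end{lemma}
\begin{proof}
(i) Suppose first that $v=s$ is skew. The skew element $as+s\ov a$ maps $S'$ into $\fq$ by (P) and stability, so it maps $J'$ into $\fq$ by Lemma~\ref{le:square}(iii). The claim now follows from (P). By symmetry, it also holds when $v'$ is skew.

Now let $v$ and $v'$ be hermitian. Then $\delta(a,v)$ is skew, and it maps $S'$ into $\fq$ by the previous case. Hence $\delta(a,v)v'\in\fq$, and by symmetry $v\,\delta'(a,v')\in\fq$. By \eqref{eq:delta} and (T), we get $(av)v'\in\fq$ and $v(v'a)\in\fq$. The other two products differ from these by $\delta(a,v)v'$ and $v\,\delta'(a,v')$.

(ii) By symmetry, it suffices to prove the first claim. Let $s\in S$ and $c\in B$, and put $\ov b:=v's$ and $w':=\ov cv'$. Then $sw'=(s\ov c)v'\in J_0v'=B(Sv')\subseteq\fq$. By (J), we have $\ov bw'=v'(sw')+s(v'w')$. We multiply this on the right by $s$ and use (P), \eqref{eq:ss} and (i) to get
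\[ \ov b\,\ov c\,\ov b=(v'(sw'))s\in(J'\fq)J\subseteq\ov\fq. \]
By Lemma~\ref{le:alt}(i), the element $b=-s\ov{v'}$ lies in $\fq$. Hence $S(v'-\ov{v'})\subseteq\fq$, and we conclude by the symmetric version of Lemma~\ref{le:square}(iii).
\end{proof}

\begin{proposition}\label{pr:ideal}
Let $\fq$ be a stable semiprime ideal of $B$, and put
\[ R:=\{v\in J\mid vJ'\subseteq\fq\},\qquad R':=\{v'\in J'\mid Jv'\subseteq\fq\}. \]
Then $\I(\fq):=\fq\oplus R\oplus R'\oplus\ov\fq$ is an ideal of $\A$. It contains every ideal of $\A$ whose intersection with $B$ lies in $\fq$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:stable}(ii), $R$ and $R'$ are invariant under the involution, so $R'$ is the mirror image of $R$. By symmetry, it suffices to prove that $\fq J\subseteq R$, $R\ov B\subseteq R$ and $RJ\subseteq R'$. The first inclusion is Lemma~\ref{le:stable}(i). The second holds because $(u\ov a)v'=u(\ov av')+[u,v',a]$ by (T).

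For the third, let $u\in R$ and $v,w\in J$. By (N), $s(uv)=-u(sv)\in\fq$ for all $s\in S$. By Lemma~\ref{le:stable}(ii), therefore, $uv-\ov{uv}\in R'$. It follows that $S(RJ)$ and $S(JR)$ both lie in $\fq$. We have to show that $w(uv)\in\fq$, and we may assume that each of $u,v,w$ is hermitian or skew.

If $w$ is skew, we have just seen this. If $u$ is skew, then $w(uv)=-u(wv)\in\fq$ by (N). If $v$ is skew, then $w(uv)=v(wu)\in S(JR)$ by (N). If all three are hermitian, then (H) gives
\[ w(uv)=u(wv)-v(uw-\ov{uw})\in RJ'+JR'\subseteq\fq. \]
The last statement of the proposition is clear from the definitions of $R$ and $R'$.
\end{proof}

\begin{definition}\label{def:rad}
The \emph{radical} of $\A$ is the ideal $\Rad(\A):=\I(\fn)$.
\end{definition}

Thus $\Rad(\A)=0$ if and only if $\fn=0$ and the product $J\times J'\to B$ is a non-degenerate pairing. The radical is a proper ideal, and $\A/\Rad(\A)$ has zero radical. We record two consequences of Proposition~\ref{pr:ideal} and Lemma~\ref{le:stable}(ii).

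\begin{corollary}\label{co:rad0}
Assume that $\Rad(\A)=0$.
\begin{enumerate}
\item Every non-zero ideal of $\A$ meets $B$ non-trivially, and hence has non-zero square.
\item If $s\in S$ and $sS'=0$, then $s=0$. If $s'\in S'$ and $Ss'=0$, then $s'=0$. In particular, $S=0$ if and only if $S'=0$.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{pr:subdirect}
If $\Rad(\A)=0$, then $\A$ is a subdirect product of prime algebras with zero radical.
\end{proposition}
\begin{proof}
Let $0\neq b\in B$, and choose an m-sequence starting with $b$ that has no zero terms. Let $\mathcal P_b$ be maximal among the ideals of $\A$ containing no term. In $\A/\mathcal P_b$, every non-zero ideal contains the images of almost all terms. This quotient is therefore prime, and its radical is zero by Lemma~\ref{le:alt}(ii). The intersection of all $\mathcal P_b$ meets $B$ trivially, so it is zero.
\end{proof}

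\section{From the radical to absolute zero divisors}\label{se:nondeg}

Our next goal is to interpret $\Rad(\A)$ in the Lie algebra $K(\A)$. Non-degeneracy of $5$-graded Lie algebras has been studied in \cite{GGN} when $5$ is invertible. Our argument also covers characteristic $5$. It uses the following computation, which goes back to Kostrikin \cite{Ko}.

\begin{lemma}\label{le:kostrikin}
Let $c$ be an absolute zero divisor of a Lie algebra, let $Y=\ad y$, and let $m\in\{1,2\}$. If $Y^{m+1}c=0$, then $Y^mc$ is an absolute zero divisor.
\end{lemma}
\begin{proof}
Put $X:=\ad c$ and $Z:=XY^2X$. From $X^2=0$ and $[X,[X,Y]]=0$, we get $XYX=0$. Hence $(\ad Yc)^2=-Z=-X\ad(Y^2c)$, which settles the case $m=1$.

For $m=2$, we have $Y^3X-3Y^2XY+3YXY^2-XY^3=0$. Multiplying by $X$ on either side gives $XY^3X=3ZY=3YZ$. Multiplying by $XY$ on the left then gives $XY^4X=6Y^2Z$. Therefore,
\begin{align*}
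(Y^2X-2YXY+XY^2)^2&=Y^2Z-2YXY^3X+4YZY+XY^4X-2XY^3XY+ZY^2\\
&=(1-6+4+6-6+1)Y^2Z=0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:nondeg}
The Lie algebra $L=K(\A)$ is non-degenerate if and only if $\Rad(\A)=0$.
\end{theorem}
\begin{proof}
For $x,y\in\A$ and $r,u\in\Sk$, we have
\[ (\ad x_+)^2y_-=-(V_{x,y}x)_+,\qquad (\ad r_{++})^2u_{--}=-2(r(ur))_{++}. \]
Hence $r_{++}$ is an absolute zero divisor if and only if $r(\Sk r)=0$. For $r=s\in S$, this is equivalent to $(sS')s=0$, by (Y) and \eqref{eq:ss}.

\smallskip
Assume that $\Rad(\A)=0$, and let $c$ be an absolute zero divisor. Its highest homogeneous component, for a total order on the weight lattice, is again an absolute zero divisor. It therefore suffices to show that $c=0$ when $c$ is homogeneous. Using the Weyl group and symmetry, we are left with four cases.

Let $c=b_+$ with $b\in B$. Then $2bab=V_{b,\ov a}b=0$ for all $a\in B$, so $b=0$.

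Let $c=v_+$ with $v\in J$, and let $y=w'_+$ with $w'\in J'$. Then $[y,[y,c]]=0$ for reasons of degree. By Lemma~\ref{le:kostrikin}, $[y,c]=(w'\ov v-v\ov{w'})_{++}$ is an absolute zero divisor in a long root space, so it is zero. Hence $vJ'=0$ and $v=0$.

Let $c=s_{++}$ with $s\in S$. Then $(sS')(sJ')=((sS')s)J'=0$ by (P). Write an element of $sJ'$ as $d=p+b$ with $p\in sH'$ and $b\in sS'$. By Lemma~\ref{le:square}, $b$ is nuclear and $p^2\in sS'$. Hence $d^2=p^2+pb$ and $d^3=p^2d+p(bd)=0$. By Lemma~\ref{le:alt}(i), the right ideal $sJ'$ is zero, so $s=0$.

Let $c\in L_o$, and let $y$ lie in a root space. Then $(\ad y)^3c=0$. By Lemma~\ref{le:kostrikin} and the previous cases, we get first $(\ad y)^2c=0$ and then $[y,c]=0$. Hence $c\in Z(L)=0$.

\smallskip
Conversely, assume that $L$ is non-degenerate. We first show that $\fn=0$. Let $b\in B$ with $bBb=0$, let $s\in S$, and consider the skew element $q:=b(s\ov b)$. For $s'\in S'$, put $a:=(s\ov b)s'$. By (P),
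\[ (qs')q=(ba)q=b\bigl(a(b(s\ov b))\bigr). \]
By (M), the action of $B$ on $J$ preserves squares, and hence also the Jordan product $bab$. Thus $(qs')q=(bab)(s\ov b)=0$ for all $s'$, and so $q=0$. By symmetry, $\ov b(S'b)=0$. It follows that $r:=b-\ov b$ satisfies $r(\Sk r)=0$, so $b=0$.

We now have $\Rad(\A)=R\oplus R'$, with $RJ'=0=JR'$. By the first paragraph of the proof, this ideal contains no non-zero skew elements. Suppose that it is not zero. For $x\in R$, we have $xx^2=0$, so $(x^2)^2=0$ by (A). By symmetry, we may therefore assume that there is an element $0\neq u\in R$ with $u^2=0$.

We claim that $V_{u,y}u=2(u\ov y)u$ vanishes for all $y\in\A$. For $y\in J+J'+\ov B$, this follows from the Peirce rules, since $\Rad(\A)$ meets $B$ and $\ov B$ trivially. For $y=a\in B$, the element $au\in R$ is hermitian, so $au=u\ov a$, and (X) gives $(u\ov a)u=u^2a=0$.

Put $U:=\ad u_+$. We have shown that $U^2\A_-=0$. Moreover, $U\A_+=0$, because the radical has no non-zero skew elements. Thus $U^2$ vanishes in degrees $\geq-1$. For $z\in\Sk_{--}$ and $x\in\A$, we get $[U^2z,x_+]=U^2[z,x_+]=0$, so $U^2z=0$ as well. Hence $u_+$ is an absolute zero divisor, which is a contradiction.
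\end{proof}

\begin{corollary}\label{co:translate}
Let $L$ be $(AG_2,A_2)$-graded, with $L/Z(L)\cong K(\A)$.
\begin{enumerate}
\item The Kostrikin radical of $L$ is the kernel of $L\to K(\A/\Rad(\A))$.
\item $L$ is strongly prime if and only if $Z(L)=0$, $\Rad(\A)=0$ and $\A$ is prime.
\end{enumerate}
\end{corollary}
\begin{proof}
Central elements are absolute zero divisors, so we may assume that $L=K(\A)$.

(i) The quotient $K(\A/\Rad(\A))$ is non-degenerate by Theorem~\ref{th:nondeg}. Let $I$ be any ideal with $L/I$ non-degenerate, and let $\I$ be as in Lemma~\ref{le:ideals}. The kernel of $L/I\to K(\A/\I)$ lies in degree $0$, so it is central and therefore zero. By Theorem~\ref{th:nondeg}, $\A/\I$ has zero radical. The image of $\Rad(\A)$ lies in this radical by Proposition~\ref{pr:ideal}, so $\Rad(\A)\subseteq\I$.

(ii) If $\Rad(\A)=0$, then neither $\A$ nor $L$ has a non-zero ideal with zero square. Each of them is then prime precisely when any two of its non-zero ideals meet non-trivially. Now apply Lemma~\ref{le:ideals}.
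\end{proof}

\section{Tensor products and cubic norm structures}\label{se:central}

The \emph{center} $Z(\A)$ consists of the hermitian elements that commute and associate with all elements of $\A$. In this section we treat the cases in which the identities force the center to be large.

\begin{lemma}\label{le:center}
Assume that $\Rad(\A)=0$. Let $z$ be an element of the center of $B$ with $\delta(z,S)=0$, and assume that $\delta(z,H)=0$ or $\delta'(z,S')=0$. Then $z+\ov z\in Z(\A)$.
\end{lemma}
\begin{proof}
By \eqref{eq:delta} and (P), we have $\delta(z,v)v'=v\,\delta'(z,v')$ whenever $v$ or $v'$ is skew. Hence $S\,\delta'(z,H')=0$, so $\delta'(z,H')=0$ by Corollary~\ref{co:rad0}(ii). In the same way, $\delta'(z,S')=0$ implies $\delta(z,H)=0$. Conversely, $\delta(z,H)=0$ implies $J\,\delta'(z,S')=0$, and hence $\delta'(z,S')=0$. Thus $\zeta:=z+\ov z$ commutes with all of $\A$.

It remains to check that $\zeta(xy)=(\zeta x)y=x(\zeta y)$. By symmetry, we only need the pairs $(b,v)$, $(v,v')$ and $(v,w)$. By (M), $[b,z,v]=[b,v,\ov z]=z(bv)-b(zv)$. Hence $(zb)v=z(bv)$, and then also $[b,z,v]=-[z,b,v]=0$. Next, \eqref{eq:delta} gives $[z,v,v']=0$, and (T) settles the second pair. Finally, (X) gives $\ov z(vw)=v(zw)$ and $(zv)w=(vw)z$.
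\end{proof}

If $\A$ is prime, then $Z=Z(\A)$ is a domain acting without torsion on $\A$. If $F$ is its field of fractions, then $\A_F:=F\otimes_Z\A$ is a structurable algebra with center $F$, and we call $\A$ a \emph{central order} in $\A_F$. By the criterion following Definition~\ref{def:rad}, $\A$ has zero radical if and only if $\A_F$ does.

For the rest of this section, we assume that
\begin{equation}\label{eq:standing}
\Rad(\A)=0\quad\text{and}\quad Z(\A)=F\text{ is a field.}
\end{equation}
The conclusion of Lemma~\ref{le:center} then says that $z\in Ft$.

\subsection{Tensor products of composition algebras}

Composition algebras carry their standard involution. The split ones of dimension $2$, $4$ and $8$ are $F\oplus F$, $M_2(F)$ and the algebra $\Zorn(F)$ of vector matrices. In each of them, $e_{11}$ denotes the first diagonal idempotent. The next lemma is a version of the classical Kronecker factorization.

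\begin{lemma}\label{le:tensor}
Let $s_1,\dots,s_m\in S$ and $s'_1,\dots,s'_m\in S'$, where $m\geq1$, and assume that, together with $t$ and $\ov t$, they span an $F$-subalgebra $C_1$. Assume also that
\[ s_is'_j=\delta_{ij}t,\qquad J=\textstyle\sum Bs_i,\qquad J'=\sum s'_iB,\qquad s_i\ov a=a^\sigma s_i \]
for all $i,j$ and all $a\in B$, for some map $\sigma\colon B\to B$. Then $\sigma$ is an involution, and $\A\cong C_1\otimes_F(B,\sigma)$, with $t$ corresponding to $t\otimes1$.
\end{lemma}
\begin{proof}
We use (P) throughout. The coefficients in $\sum a_is_i$ and $\sum s'_ia_i$ are unique, since they are recovered by multiplying with the $s'_j$ and the $s_j$. From $s_1\ov{ab}=(s_1\ov b)\ov a=(b^\sigma a^\sigma)s_1$, we get $(ab)^\sigma=b^\sigma a^\sigma$. Conjugating $s_1\ov a=a^\sigma s_1$ gives $a^{\sigma\sigma}=a$. Since $s_j(\ov as'_i)=\delta_{ij}a^\sigma$, we also have $\ov as'_i=s'_ia^\sigma$, so the hypotheses are symmetric.

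The element $\hat a:=a+\ov{a^\sigma}$ commutes with $C_1$, and $c\otimes a\mapsto\hat ac$ is a linear bijection $C_1\otimes B\to\A$ preserving the involution. It is multiplicative by symmetry and by the formulas
\begin{gather*}
a(bs_i)=(ab)s_i=(as_i)\ov{b^\sigma},\qquad (as_i)(s'_jb)=\delta_{ij}ab,\\
(as_i)(bs_j)=s_i((ab)s_j)=(s_is_j)(ab),
\end{gather*}
the last of which follows from (Y).
\end{proof}

\begin{proposition}\label{pr:zorn}
Assume \eqref{eq:standing}, and assume that $SS\neq0$ or $S'S'\neq0$. Then $\A\cong\Zorn(F)\otimes C$ for a composition algebra $C$ over $F$, with $t=e_{11}\otimes1$.
\end{proposition}
\begin{proof}
In the resulting algebra both $SS$ and $S'S'$ are non-zero, so by symmetry we may assume that $SS\neq0$. Let $s_1,s_2,s_3\in S$, and let $(i,j,l)$ run through the cyclic permutations of $(1,2,3)$. Put $s'_i:=s_js_l\in S'$ and $n:=s_1s'_1$. By (N), we have $s_ps'_q=\delta_{pq}n$ and $s'_qs_p=\delta_{pq}\ov n$ for all $p,q$. The element $n$ is nuclear by Lemma~\ref{le:square}(i). It is central in $B$, because (P), (N) and (Y) give
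\[ an=(as_1)(s_2s_3)=s_2(s_3(as_1))=s_2((s_3s_1)a)=na. \]

For $v\in J$, put $f_i:=(vs'_i)s_i$ and $g_i:=s_i(s'_iv)$. We compute $s'_i(s_iv)=-(s_iv)s'_i$ in three ways by (J):
\[ s'_i(s_iv)=-[v,s'_i,s_i]=[s_i,s'_i,v]=[s_l,s_iv,s_j]. \]
By (N), $s_l(s_iv)=vs'_j$ and $(s_iv)s_j=-s'_lv$. Hence $v\ov n-f_i=nv-g_i=f_j+g_l$, and therefore
\begin{equation}\label{eq:cramer}
\delta(n,v)=g_i-f_i,\qquad f_1+f_2+f_3=2v\ov n-nv.
\end{equation}
For $v=s_1$, the second equation gives $ns_1=s_1\ov n$, so $ns_1$ is skew. Replacing $s_1$ by $ns_1$ replaces $n$, $f_1$ and $g_1$ by $n^2$, $nf_1$ and $ng_1$. Hence $\delta(n^2,v)=n\,\delta(n,v)$, that is, $v\ov n^2=n(v\ov n)$ for all $v$. Conjugation gives $n^2v=(nv)\ov n$, and $[n,v,\ov n]=0$ by (M). Thus $\delta(n^2,J)=0$, and $n^2\in Ft$ by Lemma~\ref{le:center}.

By Corollary~\ref{co:rad0}(ii), we can choose the $s_i$ with $n\neq0$. Then $n^2\neq0$, since $\fn=0$. After replacing $s_1$ by a scalar multiple of $ns_1$, we have $n=t$. Now \eqref{eq:cramer} reads $v=\sum(vs'_i)s_i$, so $J=\sum Bs_i$. By (J), $s'_js'_l=[s_i,s'_l,s_l]=-s_i$. Hence $t$, $\ov t$, the $s_i$ and the $s'_i$ span a copy of $\Zorn(F)$, and the mirror image of \eqref{eq:cramer} gives $J'=\sum s'_iB$.

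By (N) and (Y), we have $(s_i\ov a)(s_ps_q)=s_q(\ov a(s_is_p))$. Taking $p=i$ shows that $(s_i\ov a)s'_j=(s_i\ov a)s'_l=0$. Taking $(p,q)=(j,l)$ shows that $a^\sigma:=(s_i\ov a)s'_i$ does not depend on $i$. Thus $s_i\ov a=a^\sigma s_i$, and Lemma~\ref{le:tensor} gives $\A\cong\Zorn(F)\otimes(B,\sigma)$.

If $a=a^\sigma$, then $as_1$ is skew. By the first paragraph, $a=(as_1)(s_2s_3)$ is then central in $B$, so $1\otimes a\in Z(\A)=F$. Hence $\nu(b):=bb^\sigma$ is a quadratic form on $B$ over $F$, and it is multiplicative by Artin's theorem. Since $bab=\nu(b,a^\sigma)b-\nu(b)a^\sigma$ and $\fn=0$, it is non-degenerate. We conclude that $B$ is a composition algebra with standard involution $\sigma$.
\end{proof}

\begin{proposition}\label{pr:octonion}
Assume \eqref{eq:standing}, and assume that $SS=0=S'S'$ and that $B$ is not associative. Then $B$ is an octonion algebra over $F$, and $\A\cong C_1\otimes B$ with $C_1=F\oplus F$ or $C_1=M_2(F)$, and $t=e_{11}\otimes1$.
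\end{proposition}
\begin{proof}
By (M) and (P), $\ov{[a,b,v]}=-[\ov v,\ov b,\ov a]=[a,b,\ov v]=[a,b,v]$. Let $d=[a,b,c]$ be an associator in $B$, and let $s\in S$. Then $ds=[a,b,cs]$ by (P), so $ds$ is hermitian, that is, $ds=-s\ov d$. Hence $\delta(d^2,S)=0$, and by symmetry $\delta'(d^2,S')=0$. Associators in an octonion algebra have trace zero, so $d^2$ is central in every prime quotient of $B$, and therefore in $B$. By Lemma~\ref{le:center}, $d^2\in Ft$.

Some prime quotient of $B$ is a Cayley--Dickson ring, so we can choose $d=[a,b,c]$ with $d^2\neq0$. Since $d^2$ is then invertible, all prime quotients are Cayley--Dickson rings. A non-zero ideal of $B$ has non-zero image in one of them, so it contains an element $z$ whose image there is central and non-zero. The square of $[za,b,c]$ is then a non-zero element of $Ft$ lying in this ideal. Thus $B$ is simple, and hence an octonion algebra over its center. For central $z$, the element $zd$ is an associator, so $z^2\in Ft$. The same holds for $(z+t)^2$, so the center of $B$ is $Ft$.

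Modulo $J_0$, we have $av\equiv v\ov a$ by \eqref{eq:J0}. The identity $[a,b,v]=[a,v,\ov b]$ then becomes $(ab)v\equiv b(av)$, for all $a,b\in B$. Associators of $B$ therefore annihilate $J/J_0$, so $J=d^2J=BS$. By symmetry, $J'=S'B$.

If $S=0$, we get $\A=B\oplus\ov B\cong(F\oplus F)\otimes B$. Otherwise, choose $s\in S$ and $s'\in S'$ with $ss'\neq0$. The space $SS'$ lies in the nucleus $Ft$ of $B$, so we may assume that $ss'=t$. For $r\in S$, we have $[r,s',s]=s'(rs)=0$ by (J), so $r=(rs')s\in Fs$. Hence $S=Fs$ and $J=Bs$, and similarly $J'=s'B$. Lemma~\ref{le:tensor} now gives $\A\cong M_2(F)\otimes(B,\sigma)$. If $a=a^\sigma$, then $as\in S$, so $a\in Ft$. Thus $\sigma$ is the standard involution.
\end{proof}

\subsection{Cubic norm structures}

Let $N$ be a cubic form on an $F$-space $J$, with full polarization $N(x,y,z)$, and let $e\in J$ with $N(e)=1$. Put $\tau(x):=\frac12N(e,e,x)$ and $T(x,y):=\tau(x)\tau(y)-N(e,x,y)$. These data form a \emph{non-degenerate cubic norm structure} if $T$ is non-degenerate and there is a quadratic map $\sharp$, with linearization $\times$, such that $T(x,y\times z)=N(x,y,z)$ and $x^{\sharp\sharp}=N(x)x$. For $\eta\in F^\times$, the structurable algebra $M(J,\eta)$ consists of $2\times2$ matrices with multiplication
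\[ \begin{pmatrix}a&v\\w&b\end{pmatrix}\begin{pmatrix}c&x\\y&d\end{pmatrix}
=\begin{pmatrix}ac+\eta T(v,y)&ax+dv+\eta\,w\times y\\cw+by+v\times x&bd+\eta T(w,x)\end{pmatrix}, \]
where $a,b,c,d\in F$ and $v,w,x,y\in J$. Its involution interchanges the diagonal entries. See \cite[Example~6.3]{DMS} and \cite[Example~6.4]{AF}.

The first half of the next proof is close to \cite[\S2]{BE}. The second half is the known passage from a cubic norm pair to a cubic norm structure; compare \cite{DMW}.

\begin{proposition}\label{pr:cubic}
Assume \eqref{eq:standing}. Assume that $B$ is associative, that $S=S'=0$, and that $JJ\neq0$ or $J'J'\neq0$. Then $\A\cong M(J,\eta)$ for a non-degenerate cubic norm structure $J$ over $F$, with $t=e_{11}$.
\end{proposition}
\begin{proof}
As before, we may assume that $JJ\neq0$. All elements of $J$ and $J'$ are hermitian, so $\delta$ and $\delta'$ vanish and $vw=wv$. By (X), \eqref{eq:delta} and (T),
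\[ v(aw)=(vw)a,\qquad (av)v'=(vv')a,\qquad v(v'a)=a(vv'). \]
By (H), $N(x,y,z):=x(yz)$ is symmetric on $J$. It is non-zero because $\Rad(\A)=0$. Moreover,
\[ N(x,y,z)a=N(ax,y,z)=N(y,z,ax)=aN(x,y,z). \]
By Lemma~\ref{le:center}, the values of $N$ lie in $Ft$. The same formula then shows that $B=Ft$.

We identify $B$ with $F$. Write $\langle v,v'\rangle:=vv'$, which is a non-degenerate pairing, and put $x^\#:=\frac12x^2$ for $x\in J\cup J'$. With $N(x):=\frac16N(x,x,x)$, identity (A) becomes $x^{\#\#}=N(x)x$ for $x\in J$. Choose $e\in J$ with $\eta:=N(e)\neq0$, and let $\tau$ and $T$ be the forms associated with $\eta^{-1}N$ and $e$. Then $\langle x,e^\#\rangle=\eta\tau(x)$ and $T(e,x)=\tau(x)$. Linearizing $x^{\#\#}=N(x)x$ at $e$, which is possible since $|F|\geq5$, gives
\begin{equation}\label{eq:lin}
e^\#(ex)=\eta x+\eta\tau(x)e,\qquad (ex)^\#+e^\#x^\#=\eta\tau(x)x+\langle e,x^\#\rangle e.
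\end{equation}
Define $\iota\colon J\to J'$ and $\kappa\colon J'\to J$ by
\[ \iota x:=\tau(x)e^\#-ex,\qquad \kappa y':=\eta^{-1}\bigl(\langle e,y'\rangle e-e^\#y'\bigr). \]
Then $\langle x,\iota y\rangle=\eta T(x,y)$, and $\kappa\iota=\mathrm{id}$ by \eqref{eq:lin}. The form $\langle\kappa y',z'\rangle$ is symmetric by the mirror image of (H). Hence
\[ \langle x,\iota\kappa y'\rangle=\langle\kappa y',\iota x\rangle=\langle\kappa\iota x,y'\rangle=\langle x,y'\rangle, \]
so $\iota$ is bijective and $T$ is non-degenerate.

Put $x^\sharp:=\kappa(x^\#)$. Then $T(x,y\times z)=\eta^{-1}N(x,y,z)$, and \eqref{eq:lin} gives
\[ (\iota x)^\#=(ex)^\#-\eta\tau(x)x=\langle e,x^\#\rangle e-e^\#x^\#=\eta x^\sharp. \]
Hence $x^{\sharp\sharp}=\eta^{-1}(\iota x^\sharp)^\#=\eta^{-1}N(x)x$, so $(J,\eta^{-1}N,e)$ is a non-degenerate cubic norm structure. When we identify $J'$ with $J$ through $\iota$, these formulas give exactly the multiplication of $M(J,\eta)$.
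\end{proof}

\section{Algebras of hermitian type}\label{se:hermitian}

Let $Q$ be a unital associative algebra with involution. Let $M$ be a right $Q$-module with a hermitian form $h$, so that $h(mp,nq)=\ov p\,h(m,n)\,q$ and $\ov{h(m,n)}=h(n,m)$. Then $Q\oplus M$ is structurable for
\[ (p,m)(q,n):=\bigl(pq+h(n,m),\ np+m\ov q\bigr),\qquad \ov{(p,m)}:=(\ov p,m); \]
see \cite[\S7]{Al79} or \cite[Definition~9.4]{DMS}. We allow $M=0$.

Now let $E$ be a unital associative algebra that is prime as an algebra with involution, and let $Q\supseteq E$ be its symmetric Martindale ring of quotients \cite[Chapter~2]{BMM}. The involution extends to $Q$, and the following properties hold, where $I$ denotes a non-zero ideal of $E$.
\begin{enumerate}[label={\rm(Q\arabic*)}]
\item For each $q\in Q$, there is some $I$ with $qI+Iq\subseteq E$.
\item If $qI=0$ or $Iq=0$, then $q=0$.
\item If $\lambda,\rho\colon I\to E$ satisfy $x\lambda(y)=\rho(x)y$ for all $x,y\in I$, then $\lambda$ and $\rho$ are the left and right multiplications by an element of $Q$.
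\end{enumerate}
It follows that $qEq=0$ implies $q=0$, and that $Q=E$ when $E$ is simple.

\begin{definition}\label{def:order}
With $E$ and $Q$ as above, a \emph{hermitian order over $E$} is a subalgebra $\A$ of some $Q\oplus M$ such that $E\subseteq\A$ and such that no non-zero element of $M$ is orthogonal to $\A\cap M$.
\end{definition}

\begin{lemma}\label{le:order}
Let $\A$ be a hermitian order over $E$, with $t\in E$. Then $\Rad(\A)=0$, and every non-zero ideal of $\A$ meets $E$ non-trivially. In particular, $\A$ is prime.
\end{lemma}
\begin{proof}
We have $tEt\subseteq B\subseteq tQt$. If $bBb=0$, then $bEb=0$ and $b=0$; hence $\fn=0$. Let $\I$ be an ideal with $\I\cap B=0$, and let $(p,m)\in\I\cap J$, so that $p\in tQ\ov t$ and $m\in Mt$. Multiplying on the right by $\ov tEt$ gives $p\,\ov tEt=0$. Hence $pEp=0$ and $p=0$. By symmetry, $\I\subseteq M$. Then $h(\A\cap M,\I)\subseteq\I\cap Q=0$, so $\I=0$.

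This shows that $\Rad(\A)=0$ and that every non-zero ideal meets $Q$ non-trivially. By (Q1) and (Q2), it then meets $E$ non-trivially.
\end{proof}

\begin{proposition}\label{pr:hermitian}
Let $\A$ be prime with $\Rad(\A)=0$. Assume that $B$ is associative and that $SS=0=S'S'$. If $S=0$, assume also that $JJ=0=J'J'$. Then $\A$ is a hermitian order over
\[ E:=B\oplus J_0\oplus J_0'\oplus\ov B. \]
If $\A$ is simple, then $E$ is simple and $\A=E\oplus M$.
\end{proposition}
\begin{proof}
\emph{Step 1: $E$ is an associative subalgebra.} We claim that
\begin{equation}\label{eq:E}
J_0J_0=0,\quad J_0(J_0J)=0,\quad [B,B,J_0]=0,\quad [B,J_0,J']=0,\quad [J_0,J',J_0]=0.
\end{equation}
Let $r,s\in S$. By (Y), $(as)(br)=(sr)(ab)=0$ and $J_0J=SJ$. By (P) and (N), $(ar)(sv)=a(v(rs))=0$. The third and fourth identities follow from (P) and the associativity of $B$. For $u\in J_0$, we then have $[as,v',u]=a[s,v',u]=a(v'(su))=0$ by (J). This proves the claim.

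By \eqref{eq:J0} and the first identity, $E$ is a subalgebra whose Peirce spaces multiply like the entries of $2\times2$ matrices. It is associative by \eqref{eq:E}, (M), (T) and symmetry. We also note that $[J_0',J,J_0']=0$ and $[B,J,J_0']=0$, by (T) and symmetry.

\smallskip
\emph{Step 2: $E$ is prime.} Let $y\in J_0$ with $yJ_0'=0$, and let $b\in yJ'$. By \eqref{eq:E}, $bJ_0\subseteq y\ov B$, so $b$ annihilates the ideal $J_0J_0'$ of $B$. A prime ideal $\fp$ not containing $b$ would therefore contain $SS'$, and then also $SJ'$ by Lemma~\ref{le:square}(iii). This is impossible, since $b\in B(SJ')$. Hence $yJ'=0$ and $y=0$. By symmetry, every non-zero ideal of $E$ meets $B$ non-trivially, so $E$ is semiprime.

If $X$ is an ideal of $E$ with $E/X$ semiprime, then $X\cap B$ is a stable semiprime ideal of $B$. Now let $X\neq0$ be any ideal of $E$, let $X_1$ be its annihilator, and let $X_2\supseteq X$ be the annihilator of $X_1$. Both $E/X_i$ are semiprime, and $X_1\cap X_2=0$. The intersection of the ideals $\I(X_i\cap B)$ of $\A$ meets $B$ trivially, so it is zero. Since $\A$ is prime and $X_2\cap B\neq0$, we get $X_1\cap B=0$. Thus $X_1=0$, and $E$ is prime.

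If $\A$ is simple and $X$ is a maximal ideal of $E$, then $\I(X\cap B)$ is a proper ideal of $\A$. Hence $X\cap B=0$ and $X=0$, so $E$ is simple.

\smallskip
\emph{Step 3: there is a homomorphism $\pi\colon\A\to Q$ of $E$-bimodules that is the identity on $E$ and commutes with the involution.} If $S=0$, let $\pi$ be the projection onto $E=B\oplus\ov B$. Otherwise, consider the non-zero ideal $I:=J_0E+J_0'E$, and observe that $\ov tI=J_0'E$ and $It=EJ_0'$. For $v\in J$, define $\lambda,\rho\colon I\to E$ by $\lambda(tI)=0=\rho(I\ov t)$ and
\[ \lambda\bigl(\textstyle\sum u'_ie_i\bigr):=\sum(vu'_i)e_i,\qquad \rho\bigl(\sum e_iu'_i\bigr):=\sum e_i(u'_iv)\qquad(u'_i\in J_0',\ e_i\in E). \]
Since $[J_0',J,J_0']=0$, these expressions satisfy $x\lambda(y)=\rho(x)y$. By (Q2), this also shows that $\lambda$ and $\rho$ are well defined. By (Q3), there is an element $\pi(v)\in tQ\ov t$ with
\[ \pi(v)u'=vu'\quad\text{and}\quad u'\pi(v)=u'v\qquad\text{for all }u'\in J_0'. \]
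By (Q2), either of these conditions determines it. We define $\pi$ on $J'$ by the mirror image of this construction, and as the identity on $B\oplus\ov B$.

By uniqueness, $\pi$ is the identity on $E$ and commutes with the involution. It remains to check that $\pi(ev)=e\pi(v)$ for $e\in E$ and $v\in J$. For $e\in B$, this follows from $[B,J,J_0']=0$. For $e\in J_0$, both sides vanish, because $J_0(J_0J)=0$. For $e\in J_0'+\ov B$, it holds by definition.

\smallskip
\emph{Step 4: the hermitian module.} For $x,y\in\A$, put
\[ h(y,x):=\pi(xy)-\pi(x)\pi(y)\in Q. \]
This vanishes if $x$ or $y$ lies in $E$. Write $\equiv$ for congruence modulo $E$. Since $\Sk\subseteq E$, we have $\ov x\equiv x$, and hence $\ov{h(y,x)}=h(x,y)$. For $r\in\Sk$, we also have $yr\equiv\ov{yr}\equiv-ry$. Applying $\pi$ to $[r,y,z]=-[y,r,z]$ gives
\[ h(z,ry)-r\,h(z,y)=-h(z,yr)+h(rz,y)=h(z,ry)+h(rz,y). \]
Thus $h(rz,y)=-r\,h(z,y)$, and by conjugation $h(y,rz)=h(y,z)r$.

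For $r,u\in\Sk$, the identity $[r,u,z]=-[r,z,u]$ gives $(ru)z\equiv u(rz)$, so that $h(y,(ru)z)=h(y,z)ru$. Now $E=\Sk+\Sk\Sk$, because $a+\ov a=(t-\ov t)(a-\ov a)$ and $as=(a-\ov a)s$. Therefore $h(y,ez)=h(y,z)e$ for all $e\in E$.

Extend $h$ to a hermitian form on the right $Q$-module $\A\otimes_kQ$, and let $M$ be the quotient by its radical. The natural map $\mu\colon\A\to M$ satisfies
\[ \mu(E)=0,\qquad \mu(\ov x)=\mu(x),\qquad \mu(ex)=\mu(x)e,\qquad \mu(xe)=\mu(x)\ov e. \]

\smallskip
\emph{Step 5: the map $(\pi,\mu)\colon\A\to Q\oplus M$ is an embedding.} By the definition of $h$, it is a homomorphism provided that
\begin{equation}\label{eq:mu}
\mu(xy)=\mu(y)\pi(x)+\mu(x)\ov{\pi(y)}\qquad\text{for all }x,y\in\A.
\end{equation}
This holds if $x$ or $y$ lies in $E$. For $x\in J$ and $y\in J'$, all three terms vanish, because $\mu(x)\in Mt$ and $\mu(y)\in M\ov t$. By symmetry, only the case $x,y\in J$ remains. If $S=0$, all three terms vanish again. Otherwise, we apply $\mu$ to the identity $s'(xy)=(xs')y-x(s'y)$ from (J), and we get
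\[ \mu(xy)s'=\mu(y)\pi(x)s'+\mu(x)\ov{\pi(y)}s'\qquad\text{for all }s'\in S'. \]
The difference $m$ of the two sides of \eqref{eq:mu} thus lies in $M\ov t$ and satisfies $mS'=0$. Hence $mI=0$, so $h(M,m)=0$ by (Q2), and $m=0$. The kernel of $(\pi,\mu)$ meets $B$ trivially, so it is zero.

Finally, let $x\in\A$, and let $e\in E$ with $e\pi(x)\in E$. Then $ex-e\pi(x)\in\A$ is mapped to $(0,\mu(x)e)$. By (Q1) and (Q2), an element of $M$ orthogonal to $\A\cap M$ is therefore orthogonal to every $\mu(x)$, so it is zero. Hence $\A$ is a hermitian order. If $E$ is simple, then $Q=E$ and $M=\mu(\A)$, so $\A=E\oplus M$.
\end{proof}

\section{Classification of the simple and strongly prime examples}\label{se:classification}

We can now assemble the results. In the following two theorems, $F$ is a field extension of $k$. The algebra $K(\A)$ carries the grading determined by $t$, and the isomorphisms are graded.

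\begin{theorem}\label{th:prime}
An $(AG_2,A_2)$-graded Lie algebra $L$ is strongly prime if and only if $L\cong K(\A)$, where one of the following holds.
\begin{enumerate}
\item $\A$ is a hermitian order over a prime associative algebra-with-involution $E$, and $t\in E$ is conjugate-supplementary.
\item $\A$ is a central order in $M(J,\eta)$, for a non-degenerate cubic norm structure $J$ over $F$, and $t=e_{11}$.
\item $\A$ is a central order in $C_1\otimes_FC$, and $t=e_{11}\otimes1$. Here either $C_1=\Zorn(F)$ and $C$ is any composition algebra, or $C_1\in\{F\oplus F,\,M_2(F)\}$ and $C$ is an octonion algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{th:DMS} and Corollary~\ref{co:translate}(ii), we have to show that these are exactly the prime algebras with zero radical.

Let $\A$ be such an algebra. Then $\A_F$ satisfies \eqref{eq:standing}. If $SS\neq0$ or $S'S'\neq0$, then Proposition~\ref{pr:zorn}, applied to $\A_F$, gives (iii). So assume that $SS=0=S'S'$. If $B$ is not associative, then Proposition~\ref{pr:octonion} gives (iii). If $B$ is associative, $S=0$ and $JJ+J'J'\neq0$, then $S'=0$ by Corollary~\ref{co:rad0}(ii), and Proposition~\ref{pr:cubic} gives (ii). In all remaining cases, Proposition~\ref{pr:hermitian} gives (i).

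For the converse, case (i) is Lemma~\ref{le:order}. In $M(J,\eta)$ and in $C_1\otimes C$, the algebra $B$ is a field or a composition algebra, and the pairing $J\times J'\to B$ is non-degenerate. Their radical is therefore zero. A non-zero ideal meets $B$ in a non-zero ideal, which is stable and hence invariant under the standard involution if $C_1=\Zorn(F)$. In each case this ideal is $B$, so these algebras are simple. Their central orders are then prime, with zero radical.
\end{proof}

\begin{theorem}\label{th:simple}
An $(AG_2,A_2)$-graded Lie algebra $L$ is simple if and only if $L\cong K(\A)$, where one of the following holds.
\begin{enumerate}
\item $\A=E\oplus M$, where $E$ is a simple associative algebra-with-involution, $M$ is a non-degenerate hermitian $E$-module (possibly zero), and $t\in E$ is conjugate-supplementary.
\item $\A=M(J,\eta)$ and $t=e_{11}$, with $J$ as in Theorem~\ref{th:prime}{\rm(ii)}.
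\item $\A=C_1\otimes_FC$ and $t=e_{11}\otimes1$, with $C_1$ and $C$ as in Theorem~\ref{th:prime}{\rm(iii)}.
\end{enumerate}
In particular, every simple $(AG_2,A_2)$-graded Lie algebra is non-degenerate.
\end{theorem}
\begin{proof}
If $L$ is simple, then $L\cong K(\A)$, and $\A$ is simple by Lemma~\ref{le:ideals}. The proper ideal $\Rad(\A)$ is then zero and $Z(\A)$ is a field, so $\A=\A_F$. The list now follows from the proof of Theorem~\ref{th:prime} and the last statement of Proposition~\ref{pr:hermitian}. Conversely, the algebras in (i) are simple by Lemma~\ref{le:order}, and we have just seen that those in (ii) and (iii) are simple.
\end{proof}

\begin{corollary}\label{co:general}
Let $L$ be any $(AG_2,A_2)$-graded Lie algebra, with $L/Z(L)\cong K(\A)$. Then the quotient of $L$ by its Kostrikin radical is $K(\A/\Rad(\A))$, and it is a subdirect product of Lie algebras as in Theorem~\ref{th:prime}.
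\end{corollary}
\begin{proof}
Combine Corollary~\ref{co:translate}, Proposition~\ref{pr:subdirect} and Lemma~\ref{le:ideals}.
\end{proof}

\begin{corollary}
Theorem~10.10 and Corollaries~10.11 and~11.11 of \cite{DMS} hold in characteristic $5$ for all finite-dimensional central simple structurable algebras with a conjugate-supplementary idempotent.
\end{corollary}
\begin{proof}
In characteristic $5$, these results assume that $\A$ belongs to one of the six Allison--Smirnov classes. By the proof of Theorem~\ref{th:simple}, $\A$ is associative, of hermitian type, a matrix algebra $M(J,\eta)$ or a tensor product of two composition algebras, so this assumption is always satisfied.
\end{proof}

\section{A prime degenerate example}\label{se:example}

In this final section, we show that non-degeneracy cannot be omitted from Theorem~\ref{th:prime}. Prime degenerate Jordan algebras were discovered by Pchelintsev \cite{Pc}. The idea of obtaining such algebras from an infinite Grassmann algebra is taken from the later constructions in \cite{Sh,Sko}.

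Let $\Lambda$ be the exterior algebra over $k$ on generators $\xi_1,\xi_2,\dots$, and let $\partial_j$ be the odd partial derivative with respect to $\xi_j$. The operators $f\partial_j$, with $f\in\Lambda$ odd, are ordinary derivations of $\Lambda$. They span a Lie algebra $W$, with
\[ [f\partial_i,g\partial_j]=f\,\partial_i(g)\,\partial_j-g\,\partial_j(f)\,\partial_i. \]
The elements $\xi_i\partial_j$ with $i\neq j$ and $i,j\leq3$ generate a copy of $\ssl_3(k)$. Give $\xi_i$ the weight $\eps_i$ for $i\leq3$, and the weight $o$ for $i>3$. A monomial then has weight $o$ or $\pm\eps_i$, and $\partial_j$ has weight $o$ or $-\eps_j$. Hence the non-zero weights of $W$ lie in $AG_2\setminus\{2\eps_1,2\eps_2,2\eps_3\}$. The subalgebra $L$ generated by the corresponding weight spaces is $(AG_2,A_2)$-graded.

\begin{theorem}\label{th:example}
The Lie algebra $L$ is prime. It satisfies $L_{-2\eps_3}\neq0$ and $L_{2\eps_3}=0$, so it is degenerate and does not occur in Theorem~\ref{th:prime}.
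\end{theorem}
\begin{proof}
We have $\xi_1\xi_2\xi_4\partial_3\in L_{-2\eps_3}$. The square of the adjoint action of this element vanishes on all weight spaces, since the only one on which it could be non-zero is $L_{2\eps_3}=0$. Hence $L$ is degenerate.

Observe that $\xi_i\partial_j\in L$ for all $i\neq j$, because $\xi_i\partial_j=[\xi_i\partial_1,\xi_1\partial_j]$ when $i,j>3$. Let $I$ be an ideal of $L$, and let $0\neq D=\sum f_j\partial_j\in I$. Choose $n$ such that only indices at most $n$ occur in $D$, and choose $j$ with $f:=f_j\neq0$. For $p>n$, we have $f\partial_p=[D,\xi_j\partial_p]\in I$.

Let $\xi_{i_1}\cdots\xi_{i_m}$ be a monomial of maximal degree occurring in $f$, and let $p,q_1,\dots,q_m>n$ be distinct. Applying $\ad(\xi_{q_1}\partial_{i_1}),\dots,\ad(\xi_{q_m}\partial_{i_m})$ to $f\partial_p$ gives a non-zero multiple of $\xi_{q_1}\cdots\xi_{q_m}\partial_p$. Thus $I$ contains all such elements.

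Two non-zero ideals therefore contain elements $g\partial_p$ and $\xi_pg'\partial_q$, respectively, where $g$ and $g'$ are monomials and all indices involved are distinct. The bracket of these two elements is $gg'\partial_q\neq0$, so $L$ is prime.
\end{proof}

\begin{remark}
In \cite{DMS}, a pair $(\A,t)$ is called \emph{weak} if $S=S'=0$, and \emph{strong} if both spaces are non-zero. By Corollary~\ref{co:rad0}(ii), one of these alternatives holds whenever $K(\A)$ is non-degenerate. Theorem~\ref{th:example} shows that even this dichotomy fails for prime algebras.
\end{remark}

\subsection*{AI Declaration}
This paper was written by an AI system. No computer algebra was used in the proofs.

\begin{thebibliography}{ZSSS82}

\bibitem[Alb52]{Alb} A.~A. Albert, \emph{On simple alternative rings}, Canad. J. Math. \textbf{4} (1952), 129--135.

\bibitem[All78]{Al78} B.~N. Allison, \emph{A class of nonassociative algebras with involution containing the class of Jordan algebras}, Math. Ann. \textbf{237} (1978), 133--156.

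\bibitem[All79]{Al79} B.~N. Allison, \emph{Models of isotropic simple Lie algebras}, Comm. Algebra \textbf{7} (1979), 1835--1875.

\bibitem[AF93]{AF} B.~N. Allison and J.~R. Faulkner, \emph{Nonassociative coefficient algebras for Steinberg unitary Lie algebras}, J. Algebra \textbf{161} (1993), 1--19.

\bibitem[AFS17]{AFS} B.~Allison, J.~Faulkner and O.~Smirnov, \emph{Weyl images of Kantor pairs}, Canad. J. Math. \textbf{69} (2017), 721--766.

\bibitem[BMM96]{BMM} K.~I. Beidar, W.~S. Martindale III and A.~V. Mikhalev, \emph{Rings with generalized identities}, Marcel Dekker, 1996.

\bibitem[BE12]{BE} G.~Benkart and A.~Elduque, \emph{Lie algebras with prescribed $\ssl_3$ decomposition}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2627--2638.

\bibitem[BZ96]{BZ} G.~Benkart and E.~Zelmanov, \emph{Lie algebras graded by finite root systems and intersection matrix algebras}, Invent. Math. \textbf{126} (1996), 1--45.

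\bibitem[BM92]{BM} S.~Berman and R.~V. Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992), 323--347.

\bibitem[DMS26]{DMS} T.~De Medts and M.~Smet, \emph{Lie algebras graded by the root system $AG_2$}, arXiv:2611.12536.

\bibitem[DMW26]{DMW} T.~De Medts and T.~Wiedemann, \emph{From cubic norm pairs to $G_2$- and $F_4$-graded groups and Lie algebras}, arXiv:2602.06147.

\bibitem[GGN11]{GGN} E.~Garc\'ia, M.~G\'omez Lozano and E.~Neher, \emph{Nondegeneracy for Lie triple systems and Kantor pairs}, Canad. Math. Bull. \textbf{54} (2011), 442--455.

\bibitem[Her69]{He} I.~N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem[Kos90]{Ko} A.~I. Kostrikin, \emph{Around Burnside}, Springer, 1990.

\bibitem[Pch86]{Pc} S.~V. Pchelintsev, \emph{Prime algebras and absolute zero divisors}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 79--100.

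\bibitem[She91]{Sh} I.~P. Shestakov, \emph{Superalgebras and counterexamples}, Sibirsk. Mat. Zh. \textbf{32} (1991), no.~6, 187--196.

\bibitem[Sko94]{Sko} V.~G. Skosyrskii, \emph{Prime Jordan algebras and the Kantor construction}, Algebra i Logika \textbf{33} (1994), 301--316.

\bibitem[Smi90]{Sm} O.~N. Smirnov, \emph{Simple and semisimple structurable algebras}, Algebra and Logic \textbf{29} (1990), 377--394.

\bibitem[Sta17]{St} A.~Stavrova, \emph{5-Graded simple Lie algebras, structurable algebras, and Kantor pairs}, arXiv:1712.05288.

\bibitem[Yas20]{Ya} H.~M. Yaseen, \emph{$(\Theta_n,sl_n)$-graded Lie algebras $(n=3,4)$}, arXiv:2003.14352.

\bibitem[Zel83]{Ze83} E.~I. Zelmanov, \emph{Prime Jordan algebras II}, Sibirsk. Mat. Zh. \textbf{24} (1983), no.~1, 89--104.

\bibitem[Zel84]{Ze84} E.~I. Zelmanov, \emph{Lie algebras with a finite grading}, Mat. Sb. \textbf{124} (1984), 353--392.

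\bibitem[ZSSS82]{ZSSS} K.~A. Zhevlakov, A.~M. Slin'ko, I.~P. Shestakov and A.~I. Shirshov, \emph{Rings that are nearly associative}, Academic Press, 1982.

\end{thebibliography}

\end{document}
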